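\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{definition}{Definition}

\begin{document}

\title{A short proof of the improved bounds for approximate pure Nash equilibria in congestion games}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pure Nash equilibria of congestion games always exist but are hard to compute. Skopalik and Ravindran Vijayalakshmi~\cite{SR} modified an algorithm of Caragiannis et al.~\cite{CFGS} so that it finds an approximate equilibrium with a factor of about $1.61$ for linear costs, and with improved factors for polynomials of degree up to five. We give a short, self-contained proof of their theorem. The analysis of the algorithm takes three lemmas and uses no subgames. The factors, originally obtained by solving large linear programs, follow from explicit cost functions that can be checked by hand. The proof also avoids a step of the original argument that appears to be incomplete.
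\end{abstract}

\section{Introduction}
In a congestion game every player selects a set of resources, and a resource becomes more expensive as more players select it. Drivers choosing routes through a road network are the usual illustration. Rosenthal~\cite{Ros} found a potential function that falls whenever a player lowers her own cost. Improving moves therefore always lead to a pure Nash equilibrium, although this may take very long.

\subsubsection*{Convergence to pure Nash equilibria}
Fabrikant et al.~\cite{FPT} prove that finding a pure Nash equilibrium is PLS-complete, and Ackermann et al.~\cite{ARV} extend this to linear costs. For unrestricted costs, Skopalik and V\"ocking~\cite{SV} prove the same for $\alpha$-approximate equilibria, in which nobody can improve by a factor greater than $\alpha$.

For polynomials of degree $d$ with non-negative coefficients, Caragiannis et al.~\cite{CFGS} reach a $d^{O(d)}$-approximate equilibrium in polynomially many best-response moves. Their factor for linear costs is $2+\epsilon$. Feldotto et al.~\cite{FGS} bound the factor of this algorithm for other cost functions, and variants for weighted games appear in~\cite{CFGS2,GNS}. Skopalik and Ravindran Vijayalakshmi~\cite{SR} let some of the players respond to modified costs, which they choose by a linear program based on Roughgarden's smoothness condition~\cite{Rou}. This gives the factors $\rho_d$ in Table~\ref{tab:rho}, the best that we know of.

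\subsubsection*{Our Contribution}
We give a simpler proof of the main theorem of~\cite{SR}.

\begin{table}[ht]
\centering
\begin{tabular}{|c|c|c|c|c|c|}
\hline
$d$ & 1 & 2 & 3 & 4 & 5\\ \hline
Earlier factor~\cite{CFGS,FGS} & 2 & 6 & 20 & 111 & 571\\
$\rho_d$~\cite{SR} & $29/18\approx1.61$ & 3.35 & 8.60 & 27.46 & 98.14\\ \hline
\end{tabular}
\caption{Approximation factors, up to an additive $\epsilon$. The entry printed as $1.61$ in~\cite{SR} is the rounded optimum of a linear program whose exact value is $29/18$ (Observation~\ref{obs:exact}).}
\label{tab:rho}
\end{table}

\begin{theorem}[{\cite[Theorem 1]{SR}}]\label{thm:main}
Let $d$ and $\rho_d$ be as in Table~\ref{tab:rho}, and let $\epsilon>0$. In every congestion game whose cost functions are polynomials of degree at most $d$ with non-negative coefficients, Algorithm~\ref{alg} finds a $(\rho_d+\epsilon)$-approximate equilibrium. The number of best-response moves is polynomial in the number of players, $\rho_d$ and $1/\epsilon$.
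\end{theorem}

The algorithm is that of~\cite{CFGS,SR} with other parameter values. From~\cite{CFGS} we also take the idea of comparing two estimates for the drop of the potential during a phase. The proof in~\cite{SR} carries this out through thirteen auxiliary statements. Two more lemmas then truncate the linear program at load $150$, so that it can be solved numerically. Three changes shorten the argument.
\begin{itemize}
\item We measure a sequence of moves by what the players pay just before their \emph{first} moves, where~\cite{CFGS,SR} use last moves and potentials of subgames. One inequality (Lemma~\ref{lem:first}) then treats all moving players together. No subgames, stretch bounds or hybrid states are needed.
\item We give a function that falls with every move of a phase \emph{and} stays close to Rosenthal's potential (Lemma~\ref{lem:V}). It serves for both the running time and the approximation factor.
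\item A concavity argument leaves one smoothness constraint per load (Lemma~\ref{lem:concave}). It is then enough to change the cost $x^d$ at five loads or fewer.
\end{itemize}

The second change also settles a point that we could not verify in~\cite{SR}. The proof of Lemma~12 there (arXiv numbering) bounds the total change $\xi_i$ of the potential caused by moves under modified costs, using only the movers' costs at the two ends of the phase. Such moves can raise the potential and are interleaved with the moves of other players, so their effects need not telescope. Our proof does not use that bound.

Section~\ref{sec:general} treats the extension to arbitrary non-decreasing costs and compares our bounds with those of~\cite{SR}. Theorem~\ref{thm:main} does not depend on it.

\section{Definitions and Preliminaries}
A congestion game has $N$ players, a finite set $E$ of resources, and a set $S_u\subseteq 2^E$ of strategies for each player $u$. Each resource $e$ has a non-negative, non-decreasing cost function $f_e$. A state $s$ assigns a strategy $s_u\in S_u$ to every player, and $n_e(s)$ is the number of players using $e$. Player $u$ pays $c_u(s)=\sum_{e\in s_u}f_e(n_e(s))$. We fix $\Delta\ge1$ with $f_e(N)\le\Delta f_e(1)$ for all $e$.

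The state in which $u$ has switched to $A\in S_u$ is written $(A,s_{-u})$. The switch is an \emph{$\alpha$-move} if $c_u(s)>\alpha\,c_u(A,s_{-u})$. A state without $\alpha$-moves is an \emph{$\alpha$-approximate equilibrium}. Rosenthal's potential is
\[
\phi(s)=\sum_{e\in E}F_e(n_e(s)),\qquad\text{where } F_e(x)=\sum_{j=1}^x f_e(j).
\]
Deleting $u$ from $s$ lowers $\phi$ by exactly $c_u(s)$. Hence a move changes $\phi$ and the mover's cost by the same amount.

\subsection{Strong smoothness}
The following condition is the resource-wise strong $(\lambda,0)$-smoothness of~\cite{SR}, which is also the constraint of their linear program.

\begin{definition}
Let $\lambda\ge1$. A function $f'$ with $f'(0)=0$ is \emph{$\lambda$-smooth} for a cost function $f$ if, for all integers $0\le x,y\le N$ and $0\le z\le\min\{x,y\}$,
\begin{equation}\label{eq:smooth}
(y-z)f'(x+1)-(x-z)f'(x)\le\lambda\bigl(F(y)-F(z)\bigr)-\bigl(F(x)-F(z)\bigr).
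\end{equation}
\end{definition}

As noted in~\cite{SR}, the choices $(x,y,z)=(j,j-1,j-1)$ and $(j-1,j,j-1)$ give
\begin{equation}\label{eq:sandwich}
f(j)\le f'(j)\le\lambda f(j)\qquad(1\le j\le N).
\end{equation}
Let $f'_e$ be $\lambda$-smooth for $f_e$ for every $e$, and put $c'_u(s)=\sum_{e\in s_u}f'_e(n_e(s))$. Smoothness limits how far any sequence of moves can lower the potential.

\begin{lemma}\label{lem:first}
Consider any sequence of unilateral moves from a state $s$ to a state $t$. Let $R$ be the set of players who move, let $\gamma_u$ be the cost $c_u$ of $u\in R$ just before her first move, and let $\Gamma=\sum_{u\in R}\gamma_u$. Then
\[
\phi(s)-\phi(t)\le\Bigl(1-\frac1\lambda\Bigr)\Gamma+\frac1\lambda\sum_{u\in R}\bigl(c'_u(s)-c'_u(t_u,s_{-u})\bigr).
\]
\end{lemma}
\begin{proof}
Let $x_e=n_e(s)$ and $y_e=n_e(t)$, and let $z_e$ count the players with $e\in s_u\cap t_u$. At least $x_e-z_e$ of the $x_e$ initial users of $e$ move. When the $j$-th of them is about to make her first move, $e$ still has at least $x_e-j+1$ users. Therefore $\Gamma\ge\sum_e\bigl(F_e(x_e)-F_e(z_e)\bigr)$.

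The right side of \eqref{eq:smooth} equals $\lambda(F(y)-F(x))+(\lambda-1)(F(x)-F(z))$. Summing over all resources gives
\begin{align*}
\sum_{u\in R}\bigl(c'_u(t_u,s_{-u})-c'_u(s)\bigr)
&=\sum_e\bigl((y_e-z_e)f'_e(x_e+1)-(x_e-z_e)f'_e(x_e)\bigr)\\
&\le\lambda\bigl(\phi(t)-\phi(s)\bigr)+(\lambda-1)\Gamma.\qedhere
\end{align*}
\end{proof}

\section{Approximate Equilibria in Congestion Games}
Algorithm~\ref{alg} groups the players into blocks by the order of magnitude of their costs, and handles the expensive blocks first. In phase $i$, block $B_i$ settles into a $p$-approximate equilibrium, with $p$ just above $\lambda$, and is then frozen. Meanwhile $B_{i+1}$ settles into an almost exact equilibrium of the modified costs. This preparation ensures that only very cheap players move in the next phase, so the frozen players are hardly disturbed.

\begin{algorithm}[ht]
\caption{The dynamics of~\cite{CFGS,SR}, with our parameters.}\label{alg}
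\begin{algorithmic}[1]
\renewcommand{\algorithmicrequire}{\textbf{Input:}}
\REQUIRE A congestion game, $\lambda$-smooth functions $(f'_e)_{e\in E}$, $\delta\in(0,1]$, $K\ge\lambda\Delta^2$.
\STATE Let $M=6\lambda N^3K^2/\delta^2$, $p=\lambda(1+\delta)$ and $q=1+1/M$.
\STATE Start each player $u$ on a strategy attaining $\ell_u=\min_{A\in S_u}\sum_{e\in A}f_e(1)$.
\STATE For $i\ge1$ let $b_i=M^{1-i}\max_u\ell_u$ and $B_i=\{u: b_{i+1}<\ell_u\le b_i\}$.
\FOR{each $i$ with $B_i\ne\emptyset$, in increasing order (\emph{phase $i$})}
\WHILE{some $u\in B_i$ has a $p$-move for $c_u$, or some $u\in B_{i+1}$ has a $q$-move for $c'_u$}
\STATE Move $u$ to a best response for $c_u$ or $c'_u$, respectively.
\ENDWHILE
\ENDFOR
\end{algorithmic}
\end{algorithm}

There are at most $N$ phases. A player with $\ell_u=0$ lies in no block. She never moves and always pays $0$, because $f_e(N)\le\Delta f_e(1)$.

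\subsection{Analysis of the Algorithm}\label{sec:analysis}
We prove the following statement and apply it to polynomials in Section~\ref{sec:factor}.

\begin{theorem}\label{thm:alg}
Suppose that, for every $e$, the function $f'_e$ is $\lambda$-smooth for $f_e$ and $\sigma_e:=f_e-f'_e/\lambda$ is non-decreasing on $\{1,\dots,N\}$. Then Algorithm~\ref{alg} with $K=\lambda\Delta^2$ makes at most $2\lambda N^2KM^3$ moves and ends in a $\lambda(1+4\delta)$-approximate equilibrium.
\end{theorem}

Let $w(A)=\sum_{e\in A}f_e(N)$. In any state, $\ell_u\le c_u\le c'_u\le\lambda c_u$ by \eqref{eq:sandwich}. The initial strategy of $u$ never costs more than $\lambda\Delta\ell_u$, under $c_u$ or $c'_u$, and so neither does a best response. Every strategy $A$ that $u$ adopts thus has $\sum_{e\in A}f_e(1)\le\lambda\Delta\ell_u$. Hence every state $s$ visited by the algorithm satisfies
\begin{equation}\label{eq:size}
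\ell_u\le c_u(s)\le w(s_u)\le\lambda\Delta^2\ell_u\le K\ell_u .
\end{equation}
For the next two lemmas fix a phase $i$. Call the players of $B_{i+1}$ \emph{light}, and put
\[
\eta=NKb_{i+1}.
\]
The move of a light player may raise $\phi$. A correction of size at most $\eta$ removes this effect.

\begin{lemma}\label{lem:V}
There is a function $V$ with $0\le\phi-V\le\eta$ throughout phase $i$, such that every move of a player $u$ in this phase lowers $V$ by at least $\ell_u/(\lambda M)$.
\end{lemma}
\begin{proof}
Let $h_e(s)$ be the number of users of $e$ who are not light, and define
\[
V(s)=\phi(s)-\sum_{e\in E}\ \sum_{j=h_e(s)+1}^{n_e(s)}\sigma_e(j).
\]
The inner sum has one term for each light user of $e$, and each term lies in $[0,f_e(N)]$. So $0\le\phi(s)-V(s)\le\sum_{v\text{ light}}w(s_v)\le\eta$ by \eqref{eq:size}.

The \emph{share} of a player is the amount by which $V$ falls if she is deleted. A move changes $V$ by the change in the mover's share. A resource $e\in s_u$ contributes to the share of $u$ the amount
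\begin{align*}
f_e(n_e)-\sigma_e(n_e)&=f'_e(n_e)/\lambda &&\text{if $u$ is light,}\\
f_e(n_e)-\sigma_e(n_e)+\sigma_e(h_e)&\in\bigl[f_e(n_e)/\lambda,\ f_e(n_e)\bigr] &&\text{otherwise.}
\end{align*}
The second line uses $0\le\sigma_e(h_e)\le\sigma_e(n_e)$ and $f'_e\ge f_e$. The share of a light player is thus $c'_u/\lambda$, and her $q$-move lowers $V$ by at least $(q-1)\ell_u/\lambda=\ell_u/(\lambda M)$. Any other player has a share between $c_u/\lambda$ and $c_u$, so her $p$-move lowers $V$ by at least $(p/\lambda-1)\ell_u=\delta\ell_u\ge\ell_u/(\lambda M)$.
\end{proof}

\begin{lemma}\label{lem:key}
If $i\ge2$ and $B_{i-1}\neq\emptyset$, then every player $v$ who moves in phase $i$ has $\ell_v\le\delta b_i/(NK)$.
\end{lemma}
\begin{proof}
Consider an initial part of the phase in which $v$ moves, and define $s,t,R,\gamma_u,\Gamma$ for it as in Lemma~\ref{lem:first}. Each $u\in R$ satisfies
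\[
c'_u(s)-c'_u(t_u,s_{-u})\le\lambda Kb_{i+1}.
\]
For a light player this follows from \eqref{eq:size}. A player of $B_i$ has no $q$-move in $s$, because phase $i-1$ ended there, so her difference is at most $(q-1)c'_u(s)\le\lambda Kb_i/M=\lambda Kb_{i+1}$. Lemma~\ref{lem:first} now gives
\[
\phi(s)-\phi(t)\le(1-1/\lambda)\Gamma+\eta .
\]

On the other hand, the first move of each $u\in R$ lowers $V$ by at least $(1-1/p)\gamma_u-\eta$. For $u\in B_i$ this is because it lowers $\phi$ by at least $(1-1/p)\gamma_u$. For light $u$ it is because $\gamma_u\le\eta$ and the move lowers $V$. No other move raises $V$, so
\[
\phi(s)-\phi(t)\ge V(s)-V(t)-\eta\ge(1-1/p)\Gamma-(N+1)\eta .
\]
Since $1/\lambda-1/p=\delta/p$, the two estimates yield
\[
\ell_v\le\Gamma\le\frac{p(N+2)\eta}{\delta}\le\frac{6\lambda N^2Kb_i}{\delta M}=\frac{\delta b_i}{NK}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alg}]
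\emph{Number of moves.} During phase $i$, the potential $\phi$ cannot fall further than it would if $B_i\cup B_{i+1}$ were deleted. By \eqref{eq:size} it falls by at most $NKb_i=M\eta$, and so $V$ falls by at most $2M\eta$. Each move lowers $V$ by at least $b_{i+2}/(\lambda M)$. Each of the at most $N$ phases therefore has at most $2\lambda NKM^3$ moves.

\emph{Approximation factor.} Let $u\in B_j$, let $s$ be the state after phase $j$, and let $t$ be the final state. Then $t_u=s_u$, and $u$ has no $p$-move in $s$. Every player $v$ who moves in a phase $i>j$ has
\[
\ell_v\le\delta\ell_u/(NK).
\]
If $B_{i-1}\ne\emptyset$, this follows from Lemma~\ref{lem:key} and $b_i<\ell_u$. Otherwise $i\ge j+2$, and $\ell_v\le b_i<\ell_u/M$.

Replacing $s_v$ by $t_v$ changes the cost of any strategy of $u$ by at most $\max\{w(s_v),w(t_v)\}\le K\ell_v$. All later movers together change it by at most $\delta\ell_u$. So for every $A\in S_u$,
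\begin{align*}
c_u(t)&\le c_u(s)+\delta\ell_u\le p\,c_u(A,s_{-u})+\delta\ell_u\\
&\le p\,c_u(A,t_{-u})+(p+1)\delta\ell_u\le\lambda(1+4\delta)\,c_u(A,t_{-u}).
\end{align*}
The last step uses $\ell_u\le c_u(A,t_{-u})$ and $p+1\le3\lambda$.
\end{proof}

\subsection{Deriving the Approximation Factor}\label{sec:factor}
It remains to exhibit the modified costs. We first eliminate $y$ and $z$ from \eqref{eq:smooth}. Write $r^+=\max\{r,0\}$.

\begin{lemma}\label{lem:concave}
Let $f$ be a cost function and let $f\le f'\le\lambda f$ on the positive integers. Then $f'$ is $\lambda$-smooth for $f$ provided that, for all $x\ge1$,
\[
L(x):=\sum_{j\ge1}\bigl(f'(x+1)-\lambda f(j)\bigr)^+\ \le\ U(x):=xf'(x)-F(x).
\]
\end{lemma}
\begin{proof}
Note that also $L(0)=0=U(0)$. For fixed $x$ and $y$, the slack in \eqref{eq:smooth} is
\[
D(z)=\sum_{j=z+1}^{x}\bigl(f'(x)-f(j)\bigr)+\sum_{j=z+1}^{y}\bigl(\lambda f(j)-f'(x+1)\bigr).
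\]
The difference $D(z)-D(z-1)=f'(x+1)-f'(x)-(\lambda-1)f(z)$ is non-increasing in $z$. So $D$ is concave, and only the two endpoints need checking. We have $D(0)\ge U(x)-L(x)\ge0$. At $z=\min\{x,y\}$ one sum is empty and the other has non-negative terms.
\end{proof}

\noindent\textbf{Linear and Polynomial Cost Functions}
\smallskip

For $1\le d\le5$, define $g_d(x)$ by Table~\ref{tab:g} for $1\le x\le5$, and let $g_d(x)=x^d$ otherwise. The table shows that
\begin{equation}\label{eq:ratio}
g_d(x)/x^d\ \text{ is non-increasing for $x\ge1$, from $\rho_d$ down to $1$.}
\end{equation}

\begin{table}[ht]
\centering
\begin{tabular}{|c|ccccc|}
\hline
$d$ & $g_d(1)$ & $g_d(2)$ & $g_d(3)$ & $g_d(4)$ & $g_d(5)$\\ \hline
1 & 29/18 & 40/18 & 55/18 & 4 & 5\\
2 & 3.35 & 5.7 & 9.75 & 16 & 25\\
3 & 8.6 & 16.2 & 32 & 68.6 & 125\\
4 & 27.46 & 53.92 & 118.3 & 284.36 & 625\\
5 & 98.14 & 195.28 & 455.7 & 1189.24 & 3347.79\\ \hline
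\end{tabular}
\caption{The modified costs. Starting from $g_d(1)=\rho_d$, each entry $g_d(x+1)$ that differs from $(x+1)^d$ solves $L(x)=U(x)$.}
\label{tab:g}
\end{table}

\begin{lemma}\label{lem:mono}
For $1\le d\le5$, the function $g_d$ is $\rho_d$-smooth for $x^d$.
\end{lemma}
\begin{proof}
By \eqref{eq:ratio} we may apply Lemma~\ref{lem:concave} with $\lambda=\rho_d$. For $x\le6$ the sum $L(x)$ has at most four non-zero terms, and the exact values are as follows.
\begin{center}\small
\begin{tabular}{|cc|cccccc|}
\hline
$d$ & & $x=1$ & $x=2$ & $x=3$ & $x=4$ & $x=5$ & $x=6$\\ \hline
1 & $L$ & 11/18 & 26/18 & 57/18 & 16/3 & 25/3 & 107/9\\
  & $U$ & 11/18 & 26/18 & 57/18 & 6 & 10 & 15\\ \hline
2 & $L$ & 2.35 & 6.4 & 15.25 & 33.25 & 61.1 & 100.1\\
  & $U$ & 2.35 & 6.4 & 15.25 & 34 & 70 & 125\\ \hline
3 & $L$ & 7.6 & 23.4 & 60 & 172.6 & 354.6 & 719.4\\
  & $U$ & 7.6 & 23.4 & 60 & 174.4 & 400 & 855\\ \hline
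4 & $L$ & 26.46 & 90.84 & 256.9 & 783.18 & 2125.18 & 4511.92\\
  & $U$ & 26.46 & 90.84 & 256.9 & 783.44 & 2146 & 5501\\ \hline
5 & $L$ & 97.14 & 357.56 & 1091.1 & 3456.96 & 12313.38 & 30375.38\\
  & $U$ & 97.14 & 357.56 & 1091.1 & 3456.96 & 12313.95 & 34455\\ \hline
\end{tabular}
\end{center}
For $x\ge7$ we compare sums with integrals. Since $\tau^d$ is increasing and convex,
\begin{align*}
L(x)&\le\int_0^\infty\bigl((x+1)^d-\rho_d\tau^d\bigr)^+\,\mathrm d\tau=\frac{d}{d+1}\,\rho_d^{-1/d}(x+1)^{d+1},\\
U(x)&\ge x^{d+1}-\int_0^{x+1/2}\tau^d\,\mathrm d\tau=x^{d+1}-\frac{(x+1/2)^{d+1}}{d+1}.
\end{align*}
It therefore suffices that
\[
d\,\rho_d^{-1/d}\Bigl(1+\frac1x\Bigr)^{d+1}+\Bigl(1+\frac1{2x}\Bigr)^{d+1}\le d+1 .
\]
The left side decreases in $x$. For $d=1,\dots,5$ we have $\rho_d^{1/d}\ge1.6$, $1.8$, $2$, $2.25$, $2.5$, so at $x=7$ it is below $1.97$, $2.89$, $3.88$, $4.88$, $5.97$, respectively.
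\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $g_0(x)=1$ for $x\ge1$, which is $1$-smooth for the constant cost $1$. For $f_e(x)=\sum_{k=0}^d a_{e,k}x^k$ take $f'_e=\sum_{k=0}^d a_{e,k}g_k$ and $\lambda=\rho_d$. Inequality \eqref{eq:smooth} is linear in $(f,f')$ and stays true when $\lambda$ grows. So $f'_e$ is $\lambda$-smooth for $f_e$ by Lemma~\ref{lem:mono}. By \eqref{eq:ratio},
\[
\sigma_e(x)=\sum_{k=0}^d a_{e,k}\,x^k\Bigl(1-\frac{g_k(x)}{\rho_d\,x^k}\Bigr)
\]
is non-decreasing. Apply Theorem~\ref{thm:alg} with $\Delta=N^d$ and $\delta=\min\{1,\epsilon/(4\rho_d)\}$.
\end{proof}

Finally, we justify our reading of the first entry of Table~\ref{tab:rho}.

\begin{observation}\label{obs:exact}
For $N\ge4$, the least $\lambda$ for which $f(x)=x$ has a $\lambda$-smooth function is $29/18$.
\end{observation}
\begin{proof}
Use \eqref{eq:smooth} with $z=0$ and $(x,y)=(0,1),(1,1),(2,1),(3,2)$ in turn. This gives $f'(1)\le\lambda$, $f'(2)\le2\lambda-1$, $f'(3)\le5\lambda-5$ and $2f'(4)\le18\lambda-21$. As $f'(4)\ge4$ by \eqref{eq:sandwich}, we get $\lambda\ge29/18$. Lemma~\ref{lem:mono} attains this value.
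\end{proof}

\section{Arbitrary Non-decreasing Cost Functions}\label{sec:general}
Theorem~6 of~\cite{SR} allows arbitrary smooth modified costs, for which $\sigma_e$ need not be monotone. We used monotonicity only in Lemma~\ref{lem:V}, and the rest of Section~\ref{sec:analysis} holds for every $K\ge\lambda\Delta^2$. It is therefore enough to prove that lemma again with a larger $K$.

\begin{theorem}\label{thm:general}
Let $f'_e$ be $\lambda$-smooth for $f_e$ for every $e$. For suitable choices of $K$, Algorithm~\ref{alg} reaches a $\lambda(1+4\delta)$-approximate equilibrium in a number of moves that is
\begin{enumerate}
\item[(a)] polynomial in $N$, $|E|$, $\Delta$, $\lambda$ and $1/\delta$;
\item[(b)] independent of $|E|$, and polynomial in $N$ and $\Delta$ for fixed $\lambda$ and $\delta$.
\end{enumerate}
\end{theorem}
\begin{proof}
For (a), take $K=|E|\lambda\Delta^2$. In phase $i$, call $e$ \emph{cheap} if $f_e(N)\le\lambda\Delta^2b_{i+1}$. Let $V$ be Rosenthal's potential for the costs $f'_e/\lambda$ on cheap resources and $f_e$ on all others. Then $0\le\phi-V\le|E|N\lambda\Delta^2b_{i+1}=\eta$. By \eqref{eq:size}, a light player uses only cheap resources, so her share is $c'_u/\lambda$. Every other share lies between $c_u/\lambda$ and $c_u$. Lemma~\ref{lem:V} follows as before. The function $V$ for (b) is given in Appendix~\ref{app}.
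\end{proof}

The explicit bound in~\cite{SR} is $O(\lambda\Delta^3N^{5c+5})$ with $c=10\log(\lambda/\epsilon)$. It is of type (b), with a smaller exponent of $\Delta$ than ours. We obtain a bound that is both free of $|E|$ and of fixed degree only when the $\sigma_e$ are monotone, as they are in Theorem~\ref{thm:main}.

\section{Conclusion and Open Problems}
The factors of~\cite{SR} rest on one comparison. Up to small errors, a phase that starts from an equilibrium of the modified costs lowers the potential by at least $(1-1/p)\Gamma$ and by at most $(1-1/\lambda)\Gamma$. Since $p>\lambda$, the total cost $\Gamma$ of the moving players is small.

We have not tried to optimize the degree of the running time, and we do not know whether the two parts of Theorem~\ref{thm:general} can be combined. By Observation~\ref{obs:exact}, a factor below $29/18$ for linear games needs more than a better choice of smooth cost functions.

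\appendix
\section{Appendix}\label{app}
\subsection*{Missing proof of Section~\ref{sec:general}}
\begin{proof}[Proof of Theorem~\ref{thm:general}(b)]
We pass from $f'$ to a multiple of $f$ in $k$ steps instead of one. Let
\[
k=\lceil\log_2(1+6\lambda/\delta)\rceil,\quad \kappa=\frac1{2^k-1}\le\frac{\delta}{6\lambda},\quad H=\frac{N\lambda\Delta^2}{\kappa},\quad K=2\lambda\Delta^2H^{k-1}.
\]
For fixed $\lambda$ and $\delta$, this $K$ is polynomial in $N$ and $\Delta$. Put $\mu=(\lambda+1)/2$ and $\theta_e=f'_e-\mu f_e$, so that $|\theta_e|\le(\mu-1)f_e$ by \eqref{eq:sandwich}.

Fix a phase $i$. The \emph{level} $j_u$ of player $u$ is the least $j\in\{0,\dots,k-1\}$ with $\ell_u\le H^jb_{i+1}$, or $k$ if there is none. Her weight is $\beta_u=1-\kappa(2^{j_u}-1)$, which is $1$ at level $0$ and $0$ at level $k$. On each resource $e$, list the users $v_1,\dots,v_n$ by non-increasing level, where $n=n_e(s)$. Define
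\[
W(s)=\sum_{e\in E}\sum_{h=1}^{n}\bigl(\mu f_e(h)+\beta_{v_h}\theta_e(h)\bigr),\qquad V=\frac W\mu-\frac\eta2 .
\]
By \eqref{eq:size}, $|W-\mu\phi|\le\mu\sum_{v:\,j_v<k}w(s_v)\le\mu\eta/2$. Hence $0\le\phi-V\le\eta$.

Resource $e$ contributes to the share of $u=v_h$ in $W$ the amount
\begin{equation}\label{eq:share}
\mu f_e(n)+\beta_{v_n}\theta_e(n)-\sum_{r=h}^{n-1}\bigl(\beta_{v_{r+1}}-\beta_{v_r}\bigr)\theta_e(r).
\end{equation}
If $u$ is light, all weights here are $1$ and \eqref{eq:share} equals $f'_e(n)$. So a $q$-move lowers $W$ by at least $\ell_u/M$.

Now let $u\in B_i$, so that $j_u\ge1$. The weights are non-decreasing along the list, and therefore \eqref{eq:share} differs from $\mu f_e(n)$ by at most $(2\beta_{v_n}-\beta_u)(\mu-1)f_e(n)$. The factor $2\beta_{v_n}-\beta_u$ never exceeds $2$, and it is at most $1+\kappa$ unless $v_n$ has level at most $j_u-2$. By \eqref{eq:size}, the values $f_e(N)$ of the resources used by players of such levels sum to at most
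\[
N\lambda\Delta^2H^{j_u-2}b_{i+1}=\kappa H^{j_u-1}b_{i+1}<\kappa\ell_u\le\kappa c_u .
\]
The share of $u$ is thus within $(\mu-1)(1+2\kappa)c_u$ of $\mu c_u$, and so it lies between $(1-\lambda\kappa)c_u$ and $\lambda(1+\kappa)c_u$. A $p$-move consequently lowers $W$ by at least
\[
\bigl((1-\lambda\kappa)p-\lambda(1+\kappa)\bigr)\ell_u\ge\lambda(\delta-3\lambda\kappa)\ell_u\ge\delta\ell_u/2\ge\ell_u/M .
\]
Since $\mu\le\lambda$, every move lowers $V$ by at least $\ell_u/(\lambda M)$. This is the conclusion of Lemma~\ref{lem:V}.
\end{proof}

\end{document}
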